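\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\vol}{\mathbf v}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\NB}{\mathsf N_B}
\newcommand{\n}{\mathsf n}
\newcommand{\m}{\mathsf m}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}

\title{Two-Term Asymptotics for Erd\H{o}s-Solovej Zero Modes}
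\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A smooth $2$-form $\beta=f\vol$ on $\Sp$ gives a magnetic field $B$ on $\R^3$ through the Hopf fibration and stereographic projection. Let $\NB(T)$ be the total number of zero modes of the Weyl-Dirac operators $\D_{tB}$ with $0\le t\le T$. Elton found the leading term of $\NB(T)$ when $\int\beta\ne0$. With no further assumption on $\beta$ we prove that
\begin{multline*}
\NB(T)=\frac{T^2}{8\pi^2}\Bigl|\int\beta\Bigr|\int|\beta|
-\frac{3\,T^{4/3}(\frac12\log T)^{2/3}}{16\pi^2}\Bigl|\int\beta\Bigr|\int_{\{f=0\}}|\nabla f|^{1/3}\,d\ell\\
+o\bigl(T^{4/3}(\log T)^{2/3}\bigr).
\end{multline*}
We also treat the case $\int\beta=0$. If the zeros of $f$ are simple then $\NB(T)/T$ converges to the sum of the absolute values of the fluxes enclosed by the nodal curves of $f$.
\end{abstract}

\section{Introduction}

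A smooth magnetic field $B=dA$ on $\R^3$ determines, up to unitary equivalence, the Weyl-Dirac operator
\[
\D_B=\sum_{j=1}^3\sigma_j(-i\nabla_j-A_j)
\]
on $L^2(\R^3,\C^2)$, where the $\sigma_j$ are the Pauli matrices. Non-zero elements of $\Ker\D_B$ are called \emph{zero modes}. The first example was found by Loss and Yau \cite{LY} in connection with the stability of matter \cite{FLL}. Fields with zero modes are exceptional (\cite{BE}, \cite{E1}), so it is natural to count zero modes along a ray of fields. Set
\[
\NB(T)=\sum_{0\le t\le T}\dim\Ker\D_{tB}.
\]
Elton and Ta \cite{ET} proved that $\NB(T)=O(T^3)$ whenever $A\in L^3$. Much more can be said for the following fields, introduced by Erd\H{o}s and Solovej \cite{ES}.

\begin{defn}
Let $\vol$ be the area form of the unit sphere $\Sp$ and let $\beta=f\vol$ with $f\in C^\infty(\Sp)$ real. The \emph{Erd\H{o}s-Solovej field} of $\beta$ is obtained by pulling $\beta$ back to $\mathbb S^3$ by the Hopf fibration, and then to $\R^3$ by inverse stereographic projection. We write
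\[
\Phi(\beta)=\frac1{2\pi}\int_{\Sp}\beta,\qquad|\beta|=|f|\vol,\qquad
\I(\beta)=\int_\Gamma|\nabla f|^{1/3}\,d\ell,
\]
where $\Gamma=\{f=0,\ \nabla f\ne0\}$ and $d\ell$ is arc length.
\end{defn}

The curve $\Gamma$ may have infinite length, but $\I(\beta)$ is always finite; see \eqref{length}. For Erd\H{o}s-Solovej fields with $\Phi(\beta)\neq0$, Elton \cite[Theorem 1.1]{E3} proved that
\begin{equation}\label{elton}
\NB(T)=\tfrac12|\Phi(\beta)|\,\Phi(|\beta|)\,T^2+o(T^2),
\end{equation}
the lower bound having been obtained by Ta \cite{Ta}. We know of no quantitative bound for the remainder in \eqref{elton}, and of no asymptotics for $\Phi(\beta)=0$.

Our main result gives the second term, under the same hypotheses as \eqref{elton}.

\begin{thm}\label{main}
Let $B$ be the Erd\H{o}s-Solovej field of $\beta$, and suppose $\Phi(\beta)\ne0$. Then, as $T\to+\infty$,
\begin{multline*}
\NB(T)=\tfrac12|\Phi(\beta)|\,\Phi(|\beta|)\,T^2
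-\frac3{8\pi}|\Phi(\beta)|\,\I(\beta)\,T^{4/3}\bigl(\tfrac12\log T\bigr)^{2/3}\\
+o\bigl(T^{4/3}(\log T)^{2/3}\bigr).
\end{multline*}
\end{thm}

Thus the remainder in \eqref{elton} is always $O(T^{4/3}(\log T)^{2/3})$. It has exactly this order as soon as $f$ has one simple zero.

When the flux vanishes a different law holds. Suppose that $0$ is a regular value of $f$, so that $\{f=0\}$ consists of disjoint closed curves $\Gamma_1,\dots,\Gamma_p$. Of the two discs bounded by $\Gamma_j$, let $\Omega_j$ be the one in which $f$ is positive near $\Gamma_j$. Put
\[
F_j=\frac1{2\pi}\int_{\Omega_j}\beta .
\]

\begin{thm}\label{zero}
Let $B$ be the Erd\H{o}s-Solovej field of $\beta$, and suppose $\Phi(\beta)=0$.
\begin{enumerate}
\item[(i)] There is a constant $C$ such that, for $T\ge2$,
\[
\tfrac12\Phi(|\beta|)\,T-CT^{1/3}(\log T)^{2/3}\le\NB(T)\le CT^2.
\]
\item[(ii)] If $0$ is a regular value of $f$ then, as $T\to+\infty$,
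\[
\NB(T)=T\sum_{j=1}^p|F_j|+o(T).
\]
\end{enumerate}
\end{thm}

Stokes' theorem gives $\sum_jF_j=\frac12\Phi(|\beta|)$ when $\Phi(\beta)=0$, but individual $F_j$ can be negative. For example, four consecutive bands with fluxes $2,-1,1,-2$ give $(F_j)=(2,-1,2)$. In contrast with \eqref{elton}, the leading coefficient therefore depends on how the nodal curves are nested. The hypothesis in (ii) holds on an open dense set of forms with zero flux. For the remaining forms with zero flux we prove only (i), and the true order of $\NB(T)$ is left open.

As in \cite{E3}, we use \cite{ES} to pass to Dirac operators on $\Sp$ and then count their small eigenvalues (the approximate zero modes). The leading term of this count comes from \cite{E2}, and is closely related to Demailly's holomorphic Morse inequalities \cite{D}. We obtain the second term by combining H\"ormander's $L^2$ estimate \cite{H1} with a real gauge transformation that cancels the field in a thin strip around $\Gamma$. Real gauge transformations go back to \cite{AC}. They have been used to estimate exponentially small eigenvalues of Pauli operators, for fields of variable sign in \cite{HKS}.

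The paper is arranged as follows. Section \ref{s:dirac} recalls what we need about Dirac operators on $\Sp$. Section \ref{s:red} deduces Theorem \ref{main} from Theorem \ref{azm}, on approximate zero modes, and Proposition \ref{cross}, on a spectral pencil. The proposition is proved in Section \ref{s:pencil} and the theorem in Sections \ref{s:morse} and \ref{s:azm}. Theorem \ref{zero} is proved in Section \ref{s:zero}, with some eigenfunction estimates postponed to Section \ref{s:spin}.

\subsubsection*{Notation}
Unmarked integrals are over $\Sp$ with respect to area, and unmarked norms of sections are $L^2$ norms. We set $b_\pm=\max\{\pm b,0\}$ for real functions $b$, and $g=|\nabla f|$. Eigenvalues and zero modes are counted with multiplicity. The positive constants $c$ and $C$ may change from line to line. A quantity is $O(t^{-\infty})$ if it is $O(t^{-N})$ for every $N$.

\section{Dirac operators on $\Sp$}\label{s:dirac}

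Let $E$ be a hermitian line bundle over $\Sp$ with a unitary connection $\nabla$ and magnetic $2$-form $b\vol$. We call $b$ the \emph{field} of $E$. Then $\deg E=\Phi(b\vol)$, and each smooth $b$ with integer flux is the field of a bundle which is unique up to isomorphism. Normalise the Cauchy-Riemann operator $\db=\db_E$ so that $|\db u|=|(\nabla_1+i\nabla_2)u|$ in an oriented orthonormal frame. The Bochner-Kodaira formulae give
\begin{equation}\label{BK}
\begin{gathered}
\|\db u\|^2=\int\bigl(|\nabla u|^2-b|u|^2\bigr)\ge-2\int b|u|^2,\\
\|\db^*v\|^2\ge2\int(b+1)|v|^2,
\end{gathered}
\end{equation}
and $\dim\Ker\db=\max\{\deg E+1,0\}$. The Dirac operator with magnetic $2$-form $(b+\frac12)\vol$ is
\[
\begin{pmatrix}0&\db_E^*\\ \db_E&0\end{pmatrix},
\]
so its positive eigenvalues are the non-zero singular values of $\db_E$ (see \cite{ES} or \cite[Section 2]{E3}).

We use four standard facts. First, if $w$ is a smooth real function then
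\begin{equation}\label{gauge}
e^{-w}\db_Ee^{w}=\db_{E^w},\qquad\text{where $E^w$ has field $b+\Delta w$.}
\end{equation}
Second, real Lipschitz functions with $\sum\chi_i^2=1$ satisfy the IMS formula
\begin{equation}\label{IMS}
\sum_i\|\db(\chi_iu)\|^2=\|\db u\|^2+\int\sum_i|\nabla\chi_i|^2|u|^2.
\end{equation}
Third, if $b>0$ and $u\perp\Ker\db$ then H\"ormander's estimate
\begin{equation}\label{Horm}
\|u\|^2\le\int(2b)^{-1}|\db u|^2
\end{equation}
holds; to see this write $u=\db^*v$ and use \eqref{BK}. Finally, let $q$ be smooth and real. The Dirac operator of $E^{sq}$ is an affine function of $s$, so its eigenvalues and eigenfunctions can be chosen analytic in $s\in\R$ (see \cite{K}). Along a positive branch $\mu$, with $\db u_+=\mu u_-$, $\db^*u_-=\mu u_+$ and $\|u_\pm\|=1$, first order perturbation theory gives
\begin{equation}\label{FH}
\frac{d}{ds}\log\mu=\int q\,\bigl(|u_+|^2-|u_-|^2\bigr).
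\end{equation}

\section{Reduction to $\Sp$}\label{s:red}

We need the following consequence of \cite[Theorems 8.1 and 8.7]{ES}, stated for the unit sphere as in \cite[Section 3]{E3}.

\begin{thm}\label{ES}
Let $B$ be the Erd\H{o}s-Solovej field of $\beta$, and suppose $\Phi(\beta)=k+s$ with $k\ge0$ an integer and $-\frac12<s\le\frac12$. If $s=\frac12$ then $\dim\Ker\D_B=k$. Otherwise $\dim\Ker\D_B$ is the multiplicity of $\frac14\sqrt{1-4s^2}$ as an eigenvalue of the Dirac operator on $\Sp$ with magnetic $2$-form $\beta-\frac s2\vol$.
\end{thm}

Fix $\beta=f\vol$. When $t\Phi(\beta)\in\Z$ let $E_t$ be the bundle with field $tf-\frac12$; it corresponds to the Dirac operator with magnetic $2$-form $t\beta$. Let $\n_t(\lambda)$ be the number of eigenvalues of $\db_{E_t}^*\db_{E_t}$ in $[0,\lambda^2]$.

\begin{thm}\label{azm}
For any $\beta$ and any fixed $\lambda>0$,
\[
\n_t(\lambda)=\frac t{2\pi}\int f_+-\frac{\I(\beta)}{4\pi}\,t^{1/3}\bigl(\tfrac12\log t\bigr)^{2/3}+o\bigl(t^{1/3}(\log t)^{2/3}\bigr)
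\]
as $t\to+\infty$ with $t\Phi(\beta)\in\Z$.
\end{thm}

When $\Phi(\beta)=1$ we follow \cite{E3} and set
\[
\NB^{(k)}=\sum_{k-1/2<t\le k+1/2}\dim\Ker\D_{tB},\qquad k=0,1,2,\dots.
\]

\begin{prop}\label{cross}
Suppose $\Phi(\beta)=1$. There are constants $0<\eps<R$ and $C$ such that, for all $k\ge0$,
\[
\bigl|\NB^{(k)}-\bigl(2\n_k(\eps)-k\bigr)\bigr|\le C\bigl(\n_k(R)-\n_k(\eps)\bigr).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Charge conjugation gives $\dim\Ker\D_{-B}=\dim\Ker\D_B$. Since $\I(c\beta)=c^{1/3}\I(\beta)$ for $c>0$, the assertion is also invariant under rescaling. So we may assume $\Phi(\beta)=1$. The two main terms in Theorem \ref{azm} do not depend on $\lambda$, and $\frac1\pi\int f_+-1=\Phi(|\beta|)$. Hence Proposition \ref{cross} gives
\[
\NB^{(k)}=\Phi(|\beta|)\,k-\frac{\I(\beta)}{2\pi}\,k^{1/3}\bigl(\tfrac12\log k\bigr)^{2/3}+o\bigl(k^{1/3}(\log k)^{2/3}\bigr).
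\]
In particular $\NB(T)=\sum_{k\le T}\NB^{(k)}+O(T)$, and summation completes the proof.
\end{proof}

\section{The spectral pencil}\label{s:pencil}

As in \cite{E3}, we split the spectrum into small, intermediate and large parts. In place of the singular value argument used there we apply Jensen's formula to a Schur complement, a familiar device for non-self-adjoint problems (see \cite{SZ}).

\begin{proof}[Proof of Proposition \ref{cross}]
Solve $\Delta\phi=f-\frac12$ and put $a=1+\|\phi\|_\infty$. All constants below depend only on $a$. Set
\[
Q=\db_{E_k},\qquad Q_s=e^{-s\phi}Qe^{s\phi},\qquad m(s)=\tfrac1{16}(1-4s^2).
\]
By Theorem \ref{ES} and \eqref{gauge},
\begin{equation}\label{Nk}
\NB^{(k)}=k+\sum_{|s|<1/2}\dim\Ker\bigl(Q_s^*Q_s-m(s)\bigr).
\end{equation}

We begin near $s=\pm\frac12$. The kernel of $Q_s$ has dimension $k$. Let $\mu_1(s)\le\mu_2(s)\le\dots$ be the non-zero singular values. By min-max, $\log\mu_n$ is Lipschitz with constant $2a$. Choose $s_0\in(0,\frac12)$ so that $|m'/m|>4a$ for $s_0\le|s|<\frac12$. In that range $\mu_n^2/m$ increases strictly with $|s|$, and it tends to infinity as $|s|\to\frac12$. So $\mu_n^2=m$ has one solution in $[s_0,\frac12)$ if $\mu_n(s_0)^2\le m(s_0)$, and none otherwise. The same applies to $(-\frac12,-s_0]$. If $\eps\le e^{-a}m(s_0)^{1/2}$ and $R\ge e^a$, each of these two intervals contributes between $\n_k(\eps)-k$ and $\n_k(R)-k$ to the sum in \eqref{Nk}.

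It remains to show that $[-s_0,s_0]$ contributes at most $CM$, where $M=\n_k(R)-\n_k(\eps)$. Put $S=(1+Q^*Q)^{-1/2}$ and consider the entire family of bounded operators
\[
P(s)=(QS)^*e^{-2s\phi}(QS)-m(s)\,Se^{-2s\phi}S.
\]
For real $s$ the kernels of $P(s)$ and $Q_s^*Q_s-m(s)$ have the same dimension. Since $m(1)<0$ and $\|QSu\|^2+\|Su\|^2=\|u\|^2$, we have $P(1)\ge c$.

Fix a bounded connected open set $U\subset\C$ which contains $[-s_0,s_0]$ and $1$, and whose closure lies in $\{|\im s|<1/(2a)\}\setminus\{\pm\frac12\}$. For $s\in U$ we have $\re e^{-2s\phi}\ge c$, $|m(s)|\ge c$ and $\|P(s)\|\le C$. Let $\Pi_0$, $\Pi_1$ and $\Pi_2$ be the spectral projections of $Q^*Q$ for $[0,\eps^2]$, $(\eps^2,R^2]$ and $(R^2,\infty)$. Then $\|QS\Pi_0\|\le\eps$ and $\|S\Pi_2\|\le R^{-1}$. The compression of $P(s)$ to $\Ran(\Pi_0+\Pi_2)$ is therefore within $C(\eps+R^{-1})$ of
\[
\bigl(-m(s)\,\Pi_0Se^{-2s\phi}S\Pi_0\bigr)\oplus\bigl(\Pi_2(QS)^*e^{-2s\phi}(QS)\Pi_2\bigr).
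\]
Both blocks have inverses of norm at most $C$, because $\re e^{-2s\phi}\ge c$. Fix $\eps$ small and $R$ large. The compression then has an inverse of norm at most $C$ throughout $U$.

The Schur complement $P_1(s)$ on $\Ran\Pi_1$ is thus a holomorphic $M\times M$ matrix on $U$, with $\|P_1(s)\|\le C$ and $\dim\Ker P_1(s)=\dim\Ker P(s)$. Moreover $P_1(1)^{-1}=\Pi_1P(1)^{-1}\Pi_1$ has norm at most $C$. Hence
\[
\sup_U\log|\det P_1|\le CM,\qquad\log|\det P_1(1)|\ge-CM.
\]
The Green function of $U$ with pole at $1$ has a positive lower bound on $[-s_0,s_0]$. By the Poisson-Jensen formula, $\det P_1$ has at most $CM$ zeros in this interval. The order of a zero $s$ is at least $\dim\Ker P_1(s)$, so the result follows.
\end{proof}

\section{Morse inequalities}\label{s:morse}

A \emph{scale} is a smooth function $\rho:\Sp\to(0,\frac1{10}]$ with $|\nabla\rho|\le\frac1{100}$ and $|\nabla^j\rho|\le\rho^{1-j}$ for $j=2,3$. We use two standard facts about slowly varying metrics (see \cite[Section 1.4]{H2}), in which all constants are absolute.
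\begin{itemize}
\item If $\tilde\rho:\Sp\to(0,\frac1{10}]$ is $1$-Lipschitz, there is a scale $\rho$ with $c\tilde\rho\le\rho\le\tilde\rho$.
\item Given a scale, $\Sp$ can be covered with bounded overlap by at most $C\int\rho^{-2}$ open discs $B_i$ with centres $x_i$ and radii $\rho_i=\rho(x_i)$. The discs carry real functions $\chi_i\in C_0^\infty(B_i)$ with $\sum\chi_i^2=1$ and $|\nabla^j\chi_i|\le C\rho_i^{-j}$ for $j\le3$.
\end{itemize}
For $X\subset\Sp$ set $X^*=\{x:\dist(x,X)\le5\rho(x)\}$. We say that $\rho$ is \emph{adapted} to $b$ if $|\nabla b|\le\rho^{-1}|b|+\rho^{-3}$. In this case Gronwall's inequality gives
\begin{equation}\label{harnack}
b_+(x)\le C\bigl(b_+(x')+\rho_i^{-2}\bigr)\quad\text{whenever $x,x'$ are within $10\rho_i$ of $x_i$.}
\end{equation}

\begin{prop}\label{morse}
Let $E$ have field $b$ and let $\rho$ be a scale adapted to $b$.
\begin{enumerate}
\item[(i)] For each $R\ge1$ the inequality $\|\db v\|\ge R\|\rho^{-1}v\|$ holds on a space of sections of codimension at most
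\[
\frac1{2\pi}\int b_++C_R\int\rho^{-2}.
\]
\item[(ii)] Let $\eps>0$ and let $U_+,U_-\subset\Sp$ be disjoint closed sets. There is a space of sections of dimension at least
\[
\frac1{2\pi}\int b_+-C\int_{(U_+^c)^*}b_+-C\int_{(U_-^c)^*}b_--C_\eps\int\rho^{-2}
\]
whose elements satisfy $\db v=0$ outside $U_-$ and $\|\db v\|^2\le\eps^2\int_{U_+}\rho^{-2}|v|^2$.
\end{enumerate}
The constant $C$ is absolute, while $C_R$ and $C_\eps$ depend only on $R$ and $\eps$ respectively.
\end{prop}

The proof uses two lemmas, neither of which needs $\rho$ to be adapted.

\begin{lem}\label{local}
For each $i$ and $M\ge1$ we have $\|\db(\chi_iv)\|^2\ge M\|\rho^{-1}\chi_iv\|^2$, provided $v$ satisfies a certain set of at most $C(M+\rho_i^2\sup_{B_i}b_+)$ linear conditions.
\end{lem}

\begin{proof}
Let $H$ be the Dirichlet realisation of $\nabla^*\nabla$ on $B_i$. The diamagnetic inequality gives $\operatorname{Tr}e^{-sH}\le C\rho_i^2/s$ for $0<s\le1$. So $H$ has at most $C\rho_i^2\mu$ eigenvalues below $\mu$ when $\mu\ge1$. Take $\mu=\sup_{B_i}b_++2M\rho_i^{-2}$, require $\chi_iv$ to be orthogonal to the corresponding eigenfunctions, and use \eqref{BK}.
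\end{proof}

\begin{lem}\label{surgery}
Let $O$ be a union of some of the discs $B_i$ and let $\gamma_0\in C_0^\infty(O)$ be real. There are $\gamma\in C_0^\infty(O)$ with $\int|\gamma-\gamma_0|\le C\int\rho^{-2}$, and a bundle $E'$ with field $b+\gamma$, such that $E'$ and $E$ are isomorphic (with their connections) over any open set disjoint from $O$. We may arrange either $\gamma\ge\gamma_0$ or $\gamma\le\gamma_0$.
\end{lem}

\begin{proof}
The set $O$ has at most $C\int\rho^{-2}$ components. On each of them add or subtract a non-negative function of integral less than $2\pi$, so that the integral of $\gamma$ over that component lies in $2\pi\Z$. The winding number of a loop in $O^c$ is constant on each component of $O$. So the bundle with field $\gamma$ has trivial holonomy along all such loops. Let $E'$ be its tensor product with $E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{morse}]
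Let $M\ge4$ be a large constant, depending only on $R$ in (i) and only on $\eps$ in (ii).

(i) Let $O$ be the union of the discs that meet $\{b\le M\rho^{-2}\}$. Apply Lemma \ref{surgery} with $\gamma\ge\gamma_0$, where $\gamma_0$ is a close smooth majorant of $(M\rho^{-2}-b)_+$. We obtain $E'$ with field $b'\ge M\rho^{-2}$ and
\[
\deg E'+1\le\frac1{2\pi}\int b_++CM\int\rho^{-2}.
\]
Since $|\Delta\log\rho|\le2\rho^{-2}$, the field of $(E')^{\log\rho}$ is at least $\frac12M\rho^{-2}$. By \eqref{gauge} and \eqref{Horm}, a section $v'$ of $E'$ satisfies
\begin{equation}\label{gap}
\|\db v'\|^2\ge M\|\rho^{-1}v'\|^2
\end{equation}
once $\deg E'+1$ linear conditions hold.

Let $I$ be the set of $i$ with $B_i\cap O=\emptyset$, and put $\chi=(\sum_{i\in I}\chi_i^2)^{1/2}$. If $v$ is a section of $E$ then $\chi v$ can be regarded as a section of $E'$, and we impose on it the conditions for \eqref{gap}. For $i\notin I$ we have $\sup_{B_i}b_+\le CM\rho_i^{-2}$ by \eqref{harnack}, and we impose the at most $CM$ conditions of Lemma \ref{local}. Formula \eqref{IMS}, for the partition consisting of $\chi$ and the $\chi_i$ with $i\notin I$, now gives $\|\db v\|^2\ge(M-C)\|\rho^{-1}v\|^2$.

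(ii) Let $I$ be the set of $i$ with $B_i\not\subset U_-$, and put $\chi=\sum_{i\in I}\chi_i^2$. Then $\chi=1$ on $U_-^c\supset U_+$. Let $O$ be the union of the discs disjoint from $\bigcup_{i\in I}B_i$, so that $O^c\subset(U_-^c)^*$. Apply Lemma \ref{surgery} with $\gamma\le\gamma_0\le b_-$ and $\int\gamma_0\ge\int_Ob_--1$. We obtain $E'$ with field $b'\le b_+$ and
\[
\dim\Ker\db_{E'}\ge\deg E'\ge\frac1{2\pi}\int b_+-\frac1{2\pi}\int_{(U_-^c)^*}b_--C\int\rho^{-2}.
\]
On $h\in\Ker\db_{E'}$ impose the conditions of Lemma \ref{local}, for the bundle $E'$ and every $i$ with $B_i\not\subset U_+$. By \eqref{harnack} they number at most $C\int_{(U_+^c)^*}b_++CM\int\rho^{-2}$. Since $|\db(\chi_ih)|=|\nabla\chi_i||h|$, they imply
\[
M\int_{U_+^c}\rho^{-2}|h|^2\le C\int\rho^{-2}|h|^2.
\]
For large $M$ it follows that $\int_{U_+^c}\rho^{-2}|h|^2\le CM^{-1}\int_{U_+}\rho^{-2}|h|^2$.

Now $v=\chi h$ is a section of $E$ which agrees with $h$ on $U_+$. The last inequality shows that $h\mapsto v$ is injective. Finally $|\db v|=|\nabla\chi||h|\le C\rho^{-1}|h|$, and $\nabla\chi$ vanishes outside $U_-\subset U_+^c$. This gives the required bound.
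\end{proof}

\section{Approximate zero modes on $\Sp$}\label{s:azm}

We first bound the size of the set where $f$ nearly vanishes. The method, approximation by Taylor polynomials, is in the spirit of Yomdin \cite{Y}.

\begin{lem}\label{cover}
For $0<s\le1$ and $a>0$ the set $Z(s,a)=\{|f|\le sg,\ g\ge a\}$ can be covered by at most $Cs^{-1}a^{-1/6}$ discs of radius $s$. The constant $C$ depends only on $f$.
\end{lem}

\begin{proof}
We may assume $a\le\|g\|_\infty$. We may also assume $s\le c_0a^{1/6}$ for a small $c_0$, since otherwise the bound is trivial. We work in finitely many coordinate squares.

Let $F$ be the restriction of $f$ to a coordinate line. We claim that
\begin{equation}\label{oneD}
\bigl|\{|F|\le s|F'|,\ |F'|\ge a\}\bigr|\le Csa^{-1/6}.
\end{equation}
Cut the line into $O(a^{-1/6})$ pieces, on each of which $F'$ is within $a/4$ of a polynomial $P$ of degree at most $5$. In each piece the set $\{|P|\ge3a/4\}$ contains $\{|F'|\ge a\}$ and consists of boundedly many intervals. On such an interval $F$ is monotone and $|F'|$ is comparable to $|P|$. If $x_0$ minimises $|F|$ there, equivalence of norms on polynomials gives
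\[
|F(x)|\ge c\Bigl|\int_{x_0}^x|P|\Bigr|\ge c|x-x_0||P(x)|\ge c|x-x_0||F'(x)|.
\]
So $|F(x)|\le s|F'(x)|$ forces $|x-x_0|\le Cs$. This proves \eqref{oneD}.

By Fubini's theorem, for any fixed $C_1$ the set
\[
Z'=\bigcup_{j=1,2}\bigl\{|f|\le C_1s|\partial_jf|,\ |\partial_jf|\ge a/C_1\bigr\}
\]
has area at most $Csa^{-1/6}$. Let $x\in Z(s,a)$, and let $G\ge a$ be the supremum of $g$ on the disc of radius $s$ about $x$. On this disc $|f|\le2sG$, and each $\partial_jf$ is within $Cs^6\le Cc_0^6G$ of a polynomial of degree at most $5$. So for some $j$ we have $|\partial_jf|\ge cG$ on a fixed proportion of the disc. That part of the disc lies in $Z'$ if $C_1$ is large. Hence a $2s$-separated subset of $Z(s,a)$ has at most $Cs^{-1}a^{-1/6}$ points, and the lemma follows.
\end{proof}

Letting $s\to0$ shows that $\Gamma\cap\{g\ge a\}$ has length at most $Ca^{-1/6}$. A dyadic sum then gives
\begin{equation}\label{length}
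\int_{\Gamma\cap\{g\le\eta\}}g^{1/3}\,d\ell\le C\eta^{1/6},\qquad\eta>0.
\end{equation}
In particular $\I(\beta)$ is finite.

\begin{proof}[Proof of Theorem \ref{azm}]
Fix $\eta\in(0,\frac14)$. Throughout, $t$ is large depending on $\eta$. Constants are independent of $\eta$ unless marked otherwise, while $o(1)$ refers to $t\to\infty$ with $\eta$ fixed. Set
\[
L=\tfrac13\log t,\qquad\tau=L/t,\qquad\mathcal E=\eta^{1/6}t^{1/3}L^{2/3}=\eta^{1/6}L\tau^{-1/3}.
\]

\emph{Step 1: the scale.} Put $r=|f|/g+(\tau/g)^{1/3}$, with $r=\infty$ where $g=0$, and
\[
\tilde r(x)=\min\Bigl\{t^{-1/10},\ \inf_{x'}\bigl(r(x')+\dist(x,x')\bigr)\Bigr\}.
\]
This function is $1$-Lipschitz. Choose a scale $\sigma$ with $c\tilde r\le\sigma\le\tilde r$. Then $\sigma\ge c\tau^{1/3}$, and the inequality $\sigma\le r$ implies
\begin{equation}\label{gradf}
t|\nabla f|\le2\sigma^{-1}t|f|+8L\sigma^{-3}.
\end{equation}
If $\tilde r(x)<s\le t^{-1/10}$ then $x$ is within $s$ of $Z(s,\tau s^{-3})$. By Lemma \ref{cover} the set of such $x$ has area at most $Cs^{3/2}\tau^{-1/6}$. Summing over dyadic $s$ gives
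\[
\int_{\{\tilde r\ge s_0\}}\tilde r^{-2}\le C\tau^{-1/6}s_0^{-1/2}+Ct^{1/5}.
\]
If $g(x)\le3\eta$ then $g\le4\eta$ within distance $t^{-1/10}$ of $x$, so $\tilde r(x)\ge(\tau/4\eta)^{1/3}$. Therefore
\begin{equation}\label{intsigma}
\int\sigma^{-2}\le C\tau^{-1/3},\qquad L\int_{\{g\le3\eta\}}\sigma^{-2}\le C\mathcal E.
\end{equation}
We shall apply Proposition \ref{morse} with the finer scale $\rho=L^{-2/5}\sigma$, for which
\begin{equation}\label{intrho}
\int\rho^{-2}\le Ct^{1/3}L^{7/15}=o(\mathcal E).
\end{equation}

\emph{Step 2: the weight.} Where $g>0$ define
\[
d=(3\tau/2g)^{1/3},\qquad y=f/(gd),\qquad\text{so that}\qquad tf=\tfrac32Ld^{-2}y.
\]
On $\{g\ge\eta,\ |y|\le2\}$ we have $\sigma\le r\le3d$ and $|\nabla y|=(1+o(1))d^{-1}$, while the second and third derivatives of $y$ are $O_\eta(\tau^{-1/3})$. Let $F\ge0$ be a fixed bounded function supported in $[-2,2]$. Using arc length on $\Gamma$ and $y$ as coordinates near $\Gamma\cap\{g\ge\eta\}$, together with \eqref{length}, we get
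\begin{equation}\label{coarea}
\int_{\{g>2\eta\}}Ld^{-2}F(y)=\Bigl[\bigl(\tfrac23\bigr)^{1/3}\I(\beta)\,t^{1/3}L^{2/3}+O(\mathcal E)\Bigr]\int_\R F.
\end{equation}

Consider the $C^{1,1}$ function on $\R$ which equals $0$ for $y\le-1$, equals $\frac12+\frac34y-\frac14y^3$ for $|y|\le1$, and equals $1$ for $y\ge1$. Let $W$ be its convolution with an even non-negative mollifier supported in $[-\eta,\eta]$. Then $|W'|,|W''|\le\frac32$, and $W''(y)=-\frac32y$ for $|y|\le1-\eta$.

Using the partition of unity for the scale $\sigma$, put $\Theta_0=\sum_{f(x_i)>0}\chi_i^2$. Let $\zeta$ be a fixed smooth function of $g/\eta$, with values in $[0,1]$, which is $0$ for $g\le\eta$ and $1$ for $g\ge2\eta$. Define
\[
\Theta=\zeta W(y)+(1-\zeta)\Theta_0,\qquad w=\Theta\log(1/\rho),\qquad b=tf-\tfrac12+\Delta w.
\]
Thus $0\le\Theta\le1$, and $b$ is the field of $E_t^w$.

Since $\sigma\le t^{-1/10}$, we have $|\nabla^j\Theta|\le C\sigma^{-j}$ for $j\le2$ and $|\nabla^3\Theta|\le C_\eta\sigma^{-3}$. Also $0\le\log(1/\rho)\le2L$ and $|\nabla^j\log\rho|\le C\sigma^{-j}$ for $1\le j\le3$. Hence
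\begin{equation}\label{bprime}
b=tf+\log(1/\rho)\,\Delta\Theta+O(\sigma^{-2})=tf+O(L\sigma^{-2}).
\end{equation}
With \eqref{gradf} we also get $|\nabla b|\le2\sigma^{-1}|b|+C_\eta L\sigma^{-3}$. So $\rho$ is adapted to $b$.

\emph{Step 3: the flux of the new field.} Let $S$ be the strip $\{g>2\eta,\ |y|\le1\}$. We claim that
\begin{equation}\label{claimA}
\int\bigl|b-tf\,1_{S^c}\bigr|\le C\mathcal E.
\end{equation}
By \eqref{intsigma} we can disregard both the term $O(\sigma^{-2})$ in \eqref{bprime} and the set $\{g\le2\eta\}$. On $\{g>2\eta\}$ we have $\Theta=W(y)$, so $\Delta\Theta=0$ unless $|y|\le2$. Where $|y|\le2$, the bounds $c\tau^{1/3}\le\sigma\le3d$ give $\log(1/\rho)=(1+o(1))L$. There
\[
\log(1/\rho)\,\Delta\Theta+tf\,1_S=Ld^{-2}\bigl(W''(y)+\tfrac32y\,1_{|y|\le1}+o(1)\bigr).
\]
The function $W''+\frac32y1_{|y|\le1}$ is bounded, and vanishes unless $\bigl||y|-1\bigr|\le\eta$. So \eqref{claimA} follows from \eqref{coarea}. Applying \eqref{coarea} once more, with $F=\frac32y1_{[0,1]}$, we obtain
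\begin{equation}\label{flux}
\int b_+=t\int f_+-\tfrac12\I(\beta)\,t^{1/3}\bigl(\tfrac32L\bigr)^{2/3}+O(\mathcal E).
\end{equation}

Next let $U_+=\{\Theta=1\}$ and $U_-=\{\Theta=0\}$. We claim that
\begin{equation}\label{claimB}
\int_{(U_+^c)^*}b_++\int_{(U_-^c)^*}b_-\le C\mathcal E,
\end{equation}
where the stars refer to the scale $\rho$. The two terms are treated alike. By \eqref{claimA} it suffices to estimate the integral of $tf_+$ over $(U_+^c)^*\setminus S$. Let $x$ lie in this set with $f(x)>0$. There is a point $x'$ within $6\rho(x)$ of $x$ with $\Theta(x')<1$.

Suppose $g(x)\le3\eta$. If $\Theta_0(x')<1$ then $f\le0$ at some point within $2\sigma(x)$ of $x$. Otherwise $g(x')>\eta$ and $y(x')<1+\eta$, so $tf_+\le CL\sigma^{-2}$ at $x'$. In either case \eqref{gradf} and Gronwall's inequality give $tf_+\le CL\sigma^{-2}$ at $x$. By \eqref{intsigma} such points contribute $O(\mathcal E)$.

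Suppose instead $g(x)>3\eta$. Then $g(x')>2\eta$, so $y(x')<1+\eta$. On $\{g\ge\eta,\ |y|\le2\}$ we have $\rho|\nabla y|=o(1)$, and hence $1<y(x)\le1+2\eta$. By \eqref{coarea} such points also contribute $O(\mathcal E)$. This proves \eqref{claimB}.

\emph{Step 4: conclusion.} Apply Proposition \ref{morse} to $E_t^w$. For a section $v$ of this bundle put $u=e^wv$, so that $\db_{E_t}u=e^w\db v$. Note that $1\le e^w\le\rho^{-1}$.

If $v$ lies in the space from part (i), with $R=\lambda+1$, then
\[
\|\db_{E_t}u\|\ge\|\db v\|\ge R\|\rho^{-1}v\|\ge R\|u\|.
\]
Now let $v$ lie in the space from part (ii), with $\eps=\lambda$. Since $e^w=1$ on $U_-$ and $e^w=\rho^{-1}$ on $U_+$,
\[
\|\db_{E_t}u\|^2=\|\db v\|^2\le\lambda^2\int_{U_+}\rho^{-2}|v|^2\le\lambda^2\|u\|^2.
\]
Min-max, \eqref{intrho} and \eqref{claimB} therefore give $\n_t(\lambda)=\frac1{2\pi}\int b_++O(\mathcal E)$. Insert \eqref{flux}, note that $\frac32L=\frac12\log t$, and let $\eta\to0$.
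\end{proof}

\section{Fields with zero flux}\label{s:zero}

From now on $\Phi(\beta)=0$. Solve $\Delta\phi=f$, and let $D_t$ be the Dirac operator of $E_t=E_0^{t\phi}$. Then $D_t=D_0+t\mathcal A$ with $\mathcal A$ bounded and self-adjoint. Theorem \ref{ES} gives
\[
\dim\Ker\D_{tB}=\dim\Ker\bigl(D_t-\tfrac14\bigr).
\]

\begin{proof}[Proof of Theorem \ref{zero}(i)]
The operators $D_t$ are invertible, and the least positive eigenvalue of $D_0$ is $1$. So each eigenvalue of $D_T$ in $(0,\frac14]$ has taken the value $\frac14$ for some $t\le T$. Thus $\NB(T)\ge\n_T(\frac14)$, and the lower bound follows from Theorem \ref{azm}.

For the upper bound, $\Ker(D_t-\frac14)$ is the eigenspace of $(D_0-\frac14)^{-1}\mathcal A$ for the eigenvalue $-1/t$. The $n$th singular value of this operator is $O(n^{-1/2})$. By Weyl's inequality \cite{W}, so is the modulus of its $n$th eigenvalue.
\end{proof}

Now suppose that $0$ is a regular value of $f$. Choose disjoint thin annuli $V_j$ around the curves $\Gamma_j$, with $g\ge c$ on each, and real $\chi_j\in C_0^\infty(V_j)$ equal to $1$ near $\Gamma_j$. Let $\nu$ be the outward normal of $\Omega_j$.

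We consider Dirac operators with magnetic $2$-form $t\tilde f\vol$ of total flux zero, for large $t$. Such an operator is \emph{admissible} if $\|\tilde f\|_{C^1}\le C$, $\tilde f=f$ on some of the $V_j$, and $|\tilde f|\ge c$ elsewhere. An \emph{edge state} is a pair $(u_+,u_-)$ with
\[
\db u_+=\mu u_-,\qquad\db^*u_-=\mu u_+,\qquad\|u_\pm\|=1,\qquad\mu\in[\tfrac18,\tfrac12].
\]
For an edge state put
\[
\m_j=\int\chi_j^2\bigl(|u_+|^2+|u_-|^2\bigr),\qquad J_j(q)=\int\chi_j^2\,q\,\bigl(|u_+|^2-|u_-|^2\bigr).
\]

\begin{prop}\label{edge}
The following hold uniformly for edge states of admissible operators.
\begin{enumerate}
\item[(i)] The $L^2$ norms of $u_\pm$ on $\{|\tilde f|\ge t^{-1/3}\log t\}$ are $O(t^{-\infty})$.
\item[(ii)] Suppose $\tilde f=f$ on $V_j$. Fix smooth real functions $\varphi$ and $h$ on $V_j$ with $\oint_{\Gamma_j}\partial_\nu\varphi=2\pi$, $\oint_{\Gamma_j}\partial_\nu h=0$ and $\Delta h=f$. Then, up to additive errors $O(t^{-\infty})$,
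\begin{gather*}
ct^{-1/3}\m_j\le-J_j(\varphi)\le Ct^{-1/3}(\log t)\,\m_j,\\
ct^{-1}\m_j\le J_j(h)\le Ct^{-1}(\log t)^3\,\m_j.
\end{gather*}
\end{enumerate}
\end{prop}

This is proved in Section \ref{s:spin}. We use it to compare $D_t$ with operators that have a single nodal curve.

Choose a smooth $f_j$ with integral zero which equals $f$ on $V_j$, is positive on $\Omega_j$, and is negative outside $\overline{\Omega_j}$. Let $G_j>0$ be its flux through $\Omega_j$. Choose a smooth $\gamma_j$ which vanishes on $V_j$, is non-negative with flux $1$ on $\Omega_j$, and is non-positive with flux $-1$ on $\Omega_j^c$. Solve $\Delta\phi_j=f_j$ and $\Delta\varphi_j=\gamma_j$. For large $T$, and $(t,\xi)$ in the rectangle
\[
\mathcal R_j=[\tfrac12T,3T]\times[3G_jT,(3G_j+1)T],
\]
let $M_j(t,\xi)$ be the Dirac operator of $E_0^q$, where $q=t(\phi_j-G_j\varphi_j)+\xi\varphi_j$. Its magnetic $2$-form is $(tf_j+(\xi-tG_j)\gamma_j)\vol$. So it is admissible, and its flux through $\Omega_j$ is $\xi$.

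Call two operators \emph{close} if the following holds for each $N$ and all large $T$: the number of eigenvalues of either operator in any interval $I\subset[\frac16,\frac13]$ is at most the number of eigenvalues of the other within $T^{-N}$ of $I$.

\begin{lem}\label{close}
If $l\in\Z$ then $M_j(t,\xi)$ and $M_j(t,\xi+l)$ are close. If $\xi_j\in tF_j+\Z$ for all $j$ then $D_t$ and $\bigoplus_jM_j(t,\xi_j)$ are close. (All parameters are assumed to lie in the rectangles $\mathcal R_j$.)
\end{lem}

\begin{proof}
Two Dirac operators are gauge equivalent on $V_j$ if their fields agree there and their fluxes through $\Omega_j$ differ by an integer. By Lemma \ref{local} (with a constant scale) and \eqref{IMS}, an admissible operator has $O(t)$ eigenvalues in $[\frac18,\frac12]$. So Proposition \ref{edge}(i) extends to all unit vectors in the corresponding spectral subspace. On this subspace, multiplying by the $\chi_j$ and changing gauge preserves norms and intertwines the operators, up to $O(T^{-\infty})$. The same holds in the reverse direction. Now apply min-max to the square of each operator minus the midpoint of $I$.
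\end{proof}

The next lemma says that one unit of flux moves exactly one eigenvalue past $\frac14$. It is a version of Laughlin's flux insertion argument \cite{L}.

\begin{lem}\label{phase}
For large $T$ there is a Lipschitz function $\theta_j$ on $[\frac12T,3T]$ with
\begin{equation}\label{theta}
\theta_j'=F_j-\delta_j,\qquad T^{-3/4}\le\delta_j\le T^{-1/2}\quad\text{a.e.,}
\end{equation}
and with the following property. Let $l$ be an integer nearest to $\theta_j(t)$. Then $M_j(t,tF_j-l)$ has an eigenvalue $e_j(t)$ such that $\frac14-e_j(t)$ has the sign of $\theta_j(t)-l$ and
\begin{equation}\label{ej}
T^{-1/2}|\theta_j(t)-l|\le|e_j(t)-\tfrac14|\le|\theta_j(t)-l|.
\end{equation}
All its other eigenvalues are at distance at least $T^{-1}$ from $\frac14$. On intervals where $l$ is constant, $e_j$ is Lipschitz with constant $C$.
\end{lem}

\begin{proof}
Let $\mu_1(t,\xi)\le\mu_2(t,\xi)\le\dots$ be the positive eigenvalues of $M_j(t,\xi)$. They are piecewise analytic along lines. Apply \eqref{FH} and Proposition \ref{edge}, with $\varphi=\varphi_j$ and $h=\phi_j-G_j\varphi_j$. While $\mu_n\in[\frac18,\frac12]$, its one-sided derivatives satisfy
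\begin{equation}\label{mono}
\begin{gathered}
cT^{-1/3}\le-\partial_\xi\mu_n\le CT^{-1/3}\log T,\\
cT^{-1}\le\partial_t\mu_n\le CT^{-1}(\log T)^3.
\end{gathered}
\end{equation}
So $\mu_n(t,\xi)=\frac14$ has at most one solution $\xi=\xi_n(t)$.

Consider the number of $n$ with $\mu_n(t,\xi)\le\frac14$. At each corner of $\mathcal R_j$ it is $\xi+o(T)$ by Theorem \ref{azm}, since the magnetic $2$-form there is $T$ times a fixed form. By \eqref{mono} this number is monotone in $t$. Hence, uniformly in $t$, there are $T+o(T)$ solutions $\xi_n(t)$ in the interior of the $\xi$-range.

By Lemma \ref{close} and \eqref{mono}, each integer translate of a solution is within $O(T^{-\infty})$ of a solution, provided it lies at distance at least $1$ inside the range. So we can fix $n$ such that $\xi_n(T)$ is in the middle third of the range. By \eqref{mono}, $\xi_n$ extends to a Lipschitz function on $[\frac12T,3T]$ with $T^{-3/4}\le\xi_n'\le T^{-1/2}$. Set $\theta_j(t)=tF_j-\xi_n(t)$ and
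\[
e_j(t)=\mu_n(t,tF_j-l)=\mu_n\bigl(t,\,\xi_n(t)+\theta_j(t)-l\bigr).
\]
All the claims about $\theta_j$ and $e_j$ follow from \eqref{mono}.

Suppose another eigenvalue $\mu_{n'}(t,tF_j-l)$ were within $T^{-1}$ of $\frac14$. Then $\xi_{n'}(t)$ would exist, with $|\xi_{n'}(t)-\xi_n(t)|\le\frac34$. If this distance is at least $T^{-5}$, the integer translates of the two solutions give $2T-O(1)$ distinct solutions. If it is less, $M_j(t,\xi_n(t))$ has two eigenvalues within $T^{-5}$ of $\frac14$, and Lemma \ref{close} gives two solutions near each translate of $\xi_n(t)$. Both cases contradict the count $T+o(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}(ii)]
By dyadic summation it is enough to show that $[T,2T]$ carries $T\sum_j|F_j|+o(T)$ zero modes. By Lemmas \ref{close} and \ref{phase}, the eigenvalues of $D_t$ within $(2T)^{-1}$ of $\frac14$ are described by $e_1(t),\dots,e_p(t)$, up to $O(T^{-\infty})$.

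Let $X_j=\{t:\theta_j(t)\in\Z\}$. By \eqref{theta}, $\theta_j$ is increasing if $F_j>0$ and decreasing if $F_j\le0$, with $T^{-1}\le|\theta_j'|\le C$. So the points of $X_j$ are $c$-separated, and
\begin{equation}\label{countX}
\#\bigl(X_j\cap[T,2T]\bigr)=|F_j|\,T+O(T^{1/2}).
\end{equation}
A \emph{cluster} is a component of the closed $T^{-10}$-neighbourhood of $\bigcup_jX_j$ that meets $[T,2T]$. A cluster contains at most one point of each $X_j$ and has length at most $2pT^{-10}$. By \eqref{ej}, for $t\in[T-1,2T+1]$,
\begin{equation}\label{away}
\dist(t,X_j)\ge T^{-10}\quad\Longrightarrow\quad|e_j(t)-\tfrac14|\ge T^{-12}.
\end{equation}
Hence all zero modes in $[T,2T]$ occur inside clusters, and $\dist(\frac14,\spec D_t)\ge T^{-13}$ at the endpoints of a cluster. Call a cluster \emph{mixed} if it meets both $X_i$ and $X_j$ for some $i,j$ with $F_i>0\ge F_j$. In view of \eqref{countX}, the theorem follows from the next three claims.

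\emph{Claim 1: each cluster carries at most $2p$ zero modes.} Let $t_0$ be an endpoint, and let $\Pi$ be the spectral projection of $D_{t_0}-\frac14$ for $[-T^{-2},T^{-2}]$. Its rank is at most $p$. For complex $t$ with $|t-t_0|\le T^{-3}$, the compression of $D_t-\frac14$ to $\Ker\Pi$ has an inverse of norm at most $2T^2$. So the Schur complement on $\Ran\Pi$ is holomorphic and has norm at most $1$. At $t_0$ its determinant has modulus at least $T^{-13p}$. By Jensen's formula, the number of zeros of this determinant within $2pT^{-10}$ of $t_0$ is at most $13p\log T/\log(T^7/2p)\le2p$.

\emph{Claim 2: a cluster $I$ that is not mixed carries as many zero modes as there are sets $X_j$ meeting it.} Consider an edge state of $D_t$ with $t\in I$ and $\mu=\frac14$. If $X_j$ misses $I$ then $\frac14$ is at distance at least $T^{-12}$ from the spectrum of $M_j(t,tF_j-l)$, by \eqref{away} and Lemma \ref{phase}. The cut-off state $\chi_j(u_+,u_-)$ solves the eigenvalue equation for that operator up to $O(T^{-\infty})$. Hence $\m_j=O(T^{-\infty})$.

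By Proposition \ref{edge}(i), the right side of \eqref{FH} with $q=\phi$ is
\[
\sum_j\bigl[F_jJ_j(\varphi_j)+J_j(\phi-F_j\varphi_j)\bigr]+O(T^{-\infty}).
\]
By Proposition \ref{edge}(ii), up to negligible errors, the $j$th term is at most $-cT^{-1/3}\m_j$ if $F_j>0$, and at least $cT^{-1}\m_j$ if $F_j\le0$. Also $\sum_j\m_j=2+O(T^{-\infty})$. So every eigenvalue branch that meets $\frac14$ over $I$ crosses it transversally, and all cross in the same direction. The number of zero modes is therefore the absolute value of the net flow through $\frac14$.

To compute this flow, note that any $e_j$ that comes within $T^{-1}$ of $\frac14$ on $I$ varies by $O(T^{-10})$ on $I$. So we can choose $\lambda_0\in[\frac14-T^{-2},\frac14-T^{-3}]$ at distance at least $T^{-4}$ from all $e_j(t)$ with $t\in I$. No eigenvalue of $D_t$ crosses $\lambda_0$ over $I$. At each endpoint of $I$, the number of eigenvalues of $D_t$ in $(\lambda_0,\frac14)$ equals the number of $e_j$ in this interval. The $e_j$ that cross $\frac14$ are those with $X_j\cap I\ne\emptyset$, and they all cross in the same direction. This proves the claim.

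\emph{Claim 3: there are $o(T)$ mixed clusters.} Fix $i,j$ with $F_i>0\ge F_j$. Let $t<t'$ be points of $X_i$ whose clusters both meet $X_j$. Then $t'-t\ge c$, and there are integers $a,a'$ with
\[
\theta_i(t')-\theta_i(t)=a,\qquad\theta_j(t')-\theta_j(t)=a'+O(T^{-10}).
\]
By \eqref{theta},
\[
F_ja-F_ia'=\int_t^{t'}\bigl(F_i\delta_j+|F_j|\delta_i\bigr)+O(T^{-10}).
\]
The right side is strictly positive and at most $C(t'-t)T^{-1/2}$. Suppose $t'-t\le K$ for some fixed $K$. Then $(a,a')$ lies in a finite set independent of $T$, so the positive values of $F_ja-F_ia'$ are bounded away from zero. This is impossible for large $T$. Hence the gaps between such clusters tend to infinity with $T$, which proves the claim.
\end{proof}

\begin{rem}
Claim 3 needs no arithmetic condition on the ratios $F_j/F_i$, because $\delta_j$ is strictly positive. By contrast, arithmetic conditions do affect the density of real eigenvalues for the one-dimensional Dirac pencil studied in \cite{ELP}.
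\end{rem}

\section{Spin estimates near a nodal curve}\label{s:spin}

Part (i) of Proposition \ref{edge} is an estimate of Agmon type \cite{A}. Part (ii) starts from an identity related to the spin-field identities of \cite[Section 9]{E3}.

\begin{proof}[Proof of Proposition \ref{edge}(i)]
For real Lipschitz $\omega$, the eigenvalue equation and \eqref{BK} give
\begin{equation}\label{agmon}
2t\int\tilde f\omega^2|u_-|^2\le\|\db^*(\omega u_-)\|^2=\mu^2\|\omega u_-\|^2+\bigl\||\nabla\omega|u_-\bigr\|^2.
\end{equation}
Put $z=t^{1/3}\tilde f/\log t$ and $\kappa=(\log t)^{5/4}$, and take $\omega=(e^{\kappa\min\{z,1/2\}}-e^{\kappa/4})_+$. On the support of $\omega$ we have $t\tilde f\ge\frac14t^{2/3}\log t$, while
\[
|\nabla\omega|^2\le Ct^{2/3}(\log t)^{1/2}\bigl(\omega^2+e^{\kappa/2}\bigr).
\]
Hence $\|\omega u_-\|^2\le Ce^{\kappa/2}$, and so $\int_{\{z\ge1/2\}}|u_-|^2\le Ce^{-\kappa/2}=O(t^{-\infty})$.

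Next let $\omega$ be a fixed cut-off function of $z$, equal to $0$ for $z\le\frac12$ and to $1$ for $z\ge1$. The equality in \eqref{agmon} gives
\[
\mu\|\omega u_+\|\le\|\db^*(\omega u_-)\|+\bigl\||\nabla\omega|u_-\bigr\|=O(t^{-\infty}).
\]
The region $\{z\le-1\}$ is treated in the same way, with $u_+$ and $u_-$ interchanged.
\end{proof}

\begin{proof}[Proof of Proposition \ref{edge}(ii)]
We omit additive errors $O(t^{-\infty})$. By part (i) we may then treat $|f|$ as bounded by $\varsigma=t^{-1/3}\log t$ in all the integrals below.

Let $H$ be a smooth complex function on $V_j$. Evaluate the inner product of $u_-$ with $\db(\chi_j^2Hu_+)$ once by the Leibniz rule and once by taking the adjoint. This gives
\[
\mu|J_j(H)|\le\int|\db(\chi_j^2H)|\,|u_+||u_-|.
\]
In particular, if $\db H=O(f^4)$ then $J_j(\re H)=O(\varsigma^4\m_j)$.

Suppose $q$ is smooth and real with $\oint_{\Gamma_j}\partial_\nu q=0$. Then there is a smooth $H$ with $\db H=O(f^4)$ and $q-\re H=O(f^2)$. Indeed, on $\Gamma_j$ take $\re H=q$, and define $\im H$ by integrating the Cauchy-Riemann relation between its tangential derivative and $\partial_\nu q$. Then extend $H$ by solving $\db H=0$ to finite order in the normal variable.

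Apply this first to $q=\varphi+\kappa_jf$, where $\kappa_j=2\pi/\oint_{\Gamma_j}g$; note that $\partial_\nu f=-g$ on $\Gamma_j$. Then apply it to $q=h$. In the second case $\Delta(h-\re H)=f+O(|f|^3)$, which forces $h-\re H=f^3/(6g^2)+O(f^4)$. In terms of $y=t^{1/3}g^{-2/3}f$ we obtain
\begin{gather*}
-J_j(\varphi)=\kappa_jt^{-1/3}J_j(g^{2/3}y)+O(\varsigma^2\m_j),\\
J_j(h)=\tfrac16t^{-1}J_j(y^3)+O(\varsigma^4\m_j).
\end{gather*}
The upper bounds follow at once. For the lower bounds it suffices to prove that
\begin{equation}\label{pos}
\pm\int a\,y^n\chi_j^2|u_\pm|^2\ge\frac12\int a\,\chi_j^2|u_\pm|^2-o(\m_j)
\end{equation}
for $n\in\{1,3\}$ and any fixed smooth $a>0$.

Define $W\in C^{1,1}(\R)$ by
\[
W(y)=\begin{cases}0&\text{if $y\ge1$,}\\-(1-y)^2&\text{if $-2\le y\le1$,}\\-9-36\log\frac{4-y}6&\text{if $y\le-2$.}\end{cases}
\]
Then $W'$ and $W''$ are bounded, and $e^{-W}$ grows polynomially. We have
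\begin{equation}\label{pointwise}
\bigl(y+W''(y)\bigr)e^{-2W(y)}\le2y^n-1\quad\text{a.e.,}\qquad n\in\{1,3\}.
\end{equation}
This is clear for $y>1$. For $y<1$ it holds because $y+W''\le-1$ and $e^{-2W}\ge1+2(y_-)^n$.

Put $w=W(y)-\frac12\log(ag^{-2/3})$. Where $|f|\le\varsigma$ we have
\[
tf-\tfrac12+\Delta w=t^{2/3}g^{2/3}\bigl(y+W''(y)\bigr)+O(t^{1/3}\log t).
\]
Apply \eqref{gauge} and the first inequality in \eqref{BK} to $e^{-w}\chi_ju_+$; the $C^{1,1}$ weight is allowed by approximation. Since $\|e^{-w}\db(\chi_ju_+)\|^2\le(\log t)^C\m_j$, division by $t^{2/3}$ gives
\[
\int a\bigl(y+W''(y)\bigr)e^{-2W(y)}\chi_j^2|u_+|^2\ge-t^{-1/3}(\log t)^C\m_j.
\]
With \eqref{pointwise} this proves \eqref{pos} for the upper sign. For the lower sign replace $y$ by $-y$ in the definition of $w$, and use the second inequality in \eqref{BK}. Here $e^{-w}\db^*e^w$ is the adjoint of the Cauchy-Riemann operator of a bundle with field $tf-\frac12-\Delta w$.
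\end{proof}

\end{document}
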